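\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Algebraic decay of steady Navier-Stokes flows of arbitrary size along a wall at rest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bu$ be a stationary solution of the two-dimensional Navier-Stokes equations in the half-plane $y>0$ outside a bounded set. Assume that $\bu$ has a finite Dirichlet integral and vanishes on the wall $y=0$. Then $\bu$ decays algebraically: its root mean square over the half-disc of radius $R$ is $O(R^{-1/8})$, and $y^{1/200}|\bu(x,y)|$ is bounded. There is no drift term, and no assumption of smallness or symmetry. The result applies to arbitrary forces of compact support, to bodies near the wall, and to the flow through an aperture with arbitrary flux. The proof combines bounds on the Bernoulli function, obtained from its level curves, with a unique continuation estimate that starts at the wall.
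\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about steady plane flows of a viscous incompressible fluid along a straight wall, when the wall and the fluid at infinity are both at rest. The flow may be driven by a force of compact support, by bodies with prescribed boundary velocity, or by a flux through an opening in the wall. Leray's method \cite{Leray} produces solutions with finite Dirichlet integral, but gives no rate of decay for them.

With a drift parallel to the wall and small data, the behavior at infinity is well understood. Hillairet and Wittwer \cite{HW09,HW12} proved existence, uniqueness and decay of the velocity. Boeckle and Wittwer obtained the decay of the vorticity \cite{BW} and an asymptotic expansion \cite{BW2}. Recently Sun and Zhang \cite{SZ} proved a Liouville theorem, without smallness, for every constant nonzero wall velocity. All these results use the Oseen operator, and therefore need the drift.

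Without drift the linearization is the Stokes system, and the nonlinearity is critical for its solutions, which decay like the inverse distance. Rates of decay have been obtained for special small data. Examples are symmetric apertures with small flux \cite{GPS,Nazarov}, and boundary data that are close to a small Jeffery-Hamel flow and satisfy a nonlinear compatibility condition \cite{GuW}. In \cite{GuW}, Guillod and Wittwer point out that the asymptotic behavior in the nonsymmetric aperture problem is open. For general data the available information on the velocity is qualitative. See \cite{GPP} for convergence to zero in the mean in an aperture domain, and \cite[Lemma 2.2]{SZ} for uniform convergence in the half-plane. The situation is the same in a plane exterior domain, where the velocity has a uniform limit \cite{KPR}, but no general rate is known when this limit is zero.

We show that a wall at rest forces every solution with finite Dirichlet integral to decay algebraically. To our knowledge this is the first rate of decay for the velocity in this problem that holds for general data, small or large.

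The proof does not linearize the equations. Far away, the Reynolds number of a slowly decaying flow is large, and one expects such a flow to consist of eddies of constant vorticity \cite{Batchelor}. The stream function would then satisfy a sublinear equation of the form $-\Delta\psi=a\operatorname{sign}\psi$ with $a\geq0$, and would have zero Cauchy data on the wall. Equations with this sign have the unique continuation property when $a$ is positive and regular, as shown by Soave and Weth \cite{SW} and R\"uland \cite{Ruland}. We replace this picture by two pointwise inequalities, which we prove for the Navier-Stokes flow itself and which suffice for a quantitative unique continuation argument. Several tools are classical. The maximum principle for the Bernoulli function and the basic bound on the vorticity come from Gilbarg and Weinberger \cite{GW}. The function $\gamma$ below and its monotonicity along level curves of the vorticity are due to Amick \cite{Amick}. Level curves of these functions are also central in \cite{KPR}. Combining a Pohozaev identity with an energy identity is the usual route to monotonicity formulas, as in \cite{Weiss,SW}.

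\bigskip

Let $z=(x,y)$, $\HH=\{y>0\}$, $\rho>0$ and $\Omega=\{z\in\HH : |z|>\rho\}$. We consider the equations
\begin{align}
\Delta\bu&=\bu\cdot\nabla\bu+\nabla p~,\label{ns}\\
\nabla\cdot\bu&=0~,\label{div}
\end{align}
in $\Omega$, together with the conditions
\begin{equation}
\bu(x,0)=0\quad\text{for }|x|>\rho~,\qquad\int_\Omega|\nabla\bu|^2<\infty~.\label{bc}
\end{equation}
Whatever drives the flow is located in $|z|\leq\rho$, and nothing is imposed on the half-circle $|z|=\rho$. Weak solutions are smooth in $\Omega$ and up to the wall. We write $\bu=(u,v)$ and $\omega=\partial_xv-\partial_yu$.

\begin{theorem}\label{thm:main}
Let $(\bu,p)$ be any solution of (\ref{ns})--(\ref{bc}). Then $\bu(z)\to0$ uniformly as $|z|\to\infty$, and there is a constant $C$ such that
\[
|\bu(x,y)|\leq\frac{C}{(1+y)^{1/200}}~,\qquad|\omega(x,y)|\leq\frac{C}{(1+y)^{49/64}}
\]
for all $z\in\Omega$ with $|z|\geq2\rho$. Moreover, for all $R\geq1$,
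\[
\left(\frac1{R^2}\int_{\Omega\cap\{|z|<R\}}|\bu|^2\right)^{1/2}\leq\frac{C}{R^{1/8}}~.
\]
\end{theorem}

\begin{corollary}\label{cor:force}
For every $\bF\in C_c^\infty(\HH)$ the problem
\[
\Delta\bu=\bF+\bu\cdot\nabla\bu+\nabla p~,\qquad\nabla\cdot\bu=0~,\qquad\bu(x,0)=0
\]
in $\HH$ has a solution with finite Dirichlet integral. Every such solution tends to zero at infinity and satisfies the bounds of Theorem~\ref{thm:main}.
\end{corollary}

Theorem~\ref{thm:main} also applies in each of the two half-planes of an aperture domain. It thus gives a rate for the solutions of \cite{GPP}, for every flux and every shape of the opening.

The condition on the wall is essential. As observed in \cite{SZ}, the potential flow $u-iv=1/\log(x+iy+ie)$ has a finite Dirichlet integral in $\HH$ and decays only logarithmically. We do not expect our exponents to be optimal. They are not large enough to give the Liouville theorem for a wall at rest, stated as an open problem in \cite{WW}, and we do not prove that theorem.

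\bigskip

Section~\ref{sec:scalar} rewrites the equations in terms of three scalar functions, and Section~\ref{sec:identities} derives the integral identities that we need. Section~\ref{sec:frame} introduces a class of flows that is invariant under horizontal translations and collects elementary bounds. In Section~\ref{sec:decay} we state four propositions and deduce from them Theorem~\ref{thm:decay}, which contains Theorem~\ref{thm:main}. These propositions are proved in Sections~\ref{sec:level} and~\ref{sec:bounds}. The appendix contains the qualitative convergence at infinity.

\section{Reduction to scalar equations}\label{sec:scalar}

Let $\nabla^\perp=(-\partial_y,\partial_x)$. The domains that we consider are simply connected, so there is a stream function $\psi$ with
\[
\bu=\nabla^\perp\psi~,\qquad\omega=\Delta\psi~.
\]
We introduce the Bernoulli function $\Phi$ and Amick's function $\gamma$,
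\[
\Phi=p+\tfrac12|\bu|^2~,\qquad\gamma=\Phi-\psi\omega~.
\]
Since $\Delta\bu=\nabla^\perp\omega$ and $\bu\cdot\nabla\bu=\frac12\nabla|\bu|^2-\omega\nabla\psi$, equation (\ref{ns}) reads
\begin{equation}
\nabla\Phi=\omega\nabla\psi+\nabla^\perp\omega~.\label{gradPhi}
\end{equation}
Taking the scalar product with $\bu$, the curl and the divergence, we get
\begin{align}
\bu\cdot\nabla\Phi&=\nabla\psi\cdot\nabla\omega~,\label{transport}\\
\Delta\omega-\bu\cdot\nabla\omega&=0~,\label{vort}\\
\Delta\Phi-\bu\cdot\nabla\Phi&=\omega^2~.\label{bern}
\end{align}
Hence $\omega$ and $-\omega$ satisfy the maximum principle, and so does $\Phi$. Finally, let $s$ be the arclength on a regular level curve of $\omega$, oriented by $\nabla^\perp\omega$. Then (\ref{gradPhi}) gives
\begin{equation}
\frac{d\gamma}{ds}=|\nabla\omega|\geq0~.\label{amick}
\end{equation}

\section{Integral identities}\label{sec:identities}

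In this section $(\bu,p)$ is a smooth solution of (\ref{ns}), (\ref{div}) in all of $\HH$. We set
\[
\Omega_+=\{y\geq1\}~,\qquad\Gamma=\{y=1\}~.
\]
Let $\eta\geq0$ be a Lipschitz function with compact support in $\HH$. Multiplying (\ref{vort}) by $\eta^2\omega$ and using Young's inequality, we obtain
\begin{equation}
\int\eta^2|\nabla\omega|^2\leq4\int\omega^2|\nabla\eta|^2+2\int\omega^2\eta\,|\bu\cdot\nabla\eta|~.\label{enstrophy}
\end{equation}

Next fix a point $z_*\in\R^2$ and let $r=|z-z_*|$. We write $\psi_r$ and $\psi_\tau$ for the radial and tangential components of $\nabla\psi$, so that $|\bu|^2=\psi_r^2+\psi_\tau^2$.

\begin{lemma}\label{lem:identities}
Let $w=w(r)\geq0$ be Lipschitz and of bounded support on $\Omega_+$. Then
\begin{align}
\frac12\int_{\Omega_+}rw'\,(\psi_r^2-\psi_\tau^2)&=\int_{\Omega_+}(2w+rw')\,\Phi+\beta_1~,\label{poho}\\
\int_{\Omega_+}w\,(|\bu|^2+\psi\omega)&=-\int_{\Omega_+}w'\psi\psi_r+\beta_2~,\label{energy}
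\end{align}
where
\[
|\beta_1|\leq\int_\Gamma(|\bu|^2+|\Phi|+|\omega|)\,rw\,dx~,\qquad|\beta_2|\leq\int_\Gamma|\psi||\bu|\,w\,dx~.
\]
\end{lemma}

\begin{proof}
The matrix $S=\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2\,\mathrm{Id}$ has trace zero, and by (\ref{gradPhi})
\[
\nabla\cdot S=\omega\nabla\psi=\nabla\Phi-\nabla^\perp\omega~.
\]
We multiply by $X=w(r)(z-z_*)$ and integrate by parts. We have $S:\nabla X=\frac12rw'(\psi_r^2-\psi_\tau^2)$ and $\nabla\cdot X=2w+rw'$. Since $X$ is a gradient, the term with $\nabla^\perp\omega$ contributes only on $\Gamma$. This gives (\ref{poho}). Multiplying $\Delta\psi=\omega$ by $w\psi$ gives (\ref{energy}).
\end{proof}

\section{Functional framework}\label{sec:frame}

It is convenient to work above the region that drives the flow, and to retain only the following two consequences of the boundary condition.

\begin{definition}
A smooth solution $(\bu,p)$ of (\ref{ns}), (\ref{div}) in $\HH$ is called admissible if $\nabla\bu\in L^2(\HH)$ and if, in the strip $0<y<2$, the velocity $\bu$ is square integrable and $\psi$ is bounded.
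\end{definition}

We now fix an admissible solution. We write $a\lesssim a'$ for $a\leq Ca'$, where $C$ may depend on this solution, but not on the points, radii and levels involved. In particular all bounds are uniform under horizontal translations. The disc with center $z$ and radius $r$ is $D(z,r)$, and
\begin{align*}
I(x_0,R)&=\{|x-x_0|\leq R~,\ y=1\}~,\\
Q(x_0,R)&=\{|x-x_0|\leq R~,\ 1\leq y\leq1+R\}~.
\end{align*}
We also set $b_0=2+2\sup_{0<y<2}|\psi|$. The following fact is proved in the appendix, and fixes the additive constant in $p$.

\begin{proposition}\label{prop:limit}
After adding a constant to $p$, the functions $\bu$, $p$ and $\Phi$ tend to zero as $|z|\to\infty$, uniformly in $y\geq1/2$.
\end{proposition}

In particular these functions are bounded for $y\geq1/2$, and $|\psi|\lesssim y$ in $\Omega_+$. The next lemma is a variant of the vorticity bound in \cite{GW}.

\begin{lemma}\label{lem:vort}
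Let $z=(x,d)$ with $d\geq1$, and let $V\geq1/d$. Assume that $|\bu|\leq V$ on $\partial D(z,r)$ for all $r$ in a subset of $(d/4,d/2)$ of measure at least $d/8$. Then
\[
|\omega(z)|\lesssim V^{1/4}d^{-3/4}N~,\qquad\text{where }N=\|\omega\|_{L^2(D(z,d/2))}~.
\]
\end{lemma}

\begin{proof}
Choose a radial function $\eta$ equal to $1$ on $D(z,d/4)$ and to $0$ outside $D(z,d/2)$, such that $|\eta'|\leq8/d$ and $\eta'=0$ almost everywhere outside the given set of radii. By (\ref{enstrophy}), $\int_{D(z,d/4)}|\nabla\omega|^2\lesssim N^2V/d$. Hence there is a circle centered at $z$, of radius $r\in(d/8,d/4)$, on which $\oint\omega^2\lesssim N^2/d$ and $\oint|\nabla\omega|^2\lesssim N^2V/d^2$. On this circle
\[
\max\omega^2\leq\frac1{2\pi r}\oint\omega^2+2\oint|\omega||\nabla\omega|\lesssim N^2V^{1/2}d^{-3/2}~.
\]
The maximum principle gives the claim.
\end{proof}

Taking for $V$ a large constant, we find that in $\Omega_+$
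\begin{equation}
|\omega|\lesssim y^{-3/4}~,\qquad\lim_{|z|\to\infty}\omega(z)=0~.\label{omega34}
\end{equation}

\begin{lemma}\label{lem:basic}
For $Y\geq1$, $R\geq1$, $b\geq b_0$ and $x_0\in\R$ we have
\begin{align}
\int_{\{Y<y<2Y\}}|\nabla\omega|^2&\lesssim Y^{-1}~,\label{strip}\\
\int_{\{|\psi|\geq b\}}|\nabla\omega|^2&\lesssim b^{-2}~,\label{high}\\
\int_{Q(x_0,R)\cap\{|\psi|\leq b\}}|\bu|^2&\lesssim bR~.\label{low}
\end{align}
Moreover $\bu$ and $\omega$ are square integrable on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta_L$ be a standard cutoff function of $D(0,L)$. In (\ref{enstrophy}) we take $\eta=\zeta(y/Y)\eta_L$, where $\zeta=1$ on $[1,2]$ and $\zeta$ is supported in $[1/2,4]$. Since $\bu$ is bounded and $\omega\in L^2$, the limit $L\to\infty$ gives (\ref{strip}). The last statement now follows from the trace theorem in the strip $1<y<2$.

For (\ref{high}) we take $\eta=\chi(\psi/b)\eta_L$, where $\chi(t)=0$ for $|t|\leq1/2$ and $\chi(t)=1$ for $|t|\geq1$. This function vanishes for $y<2$. Since $\bu\cdot\nabla\psi=0$, we have $|\bu\cdot\nabla\eta|\lesssim1/L$. Also $|\nabla\eta|\lesssim1/b+1/L$. Letting $L\to\infty$ gives (\ref{high}).

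For (\ref{low}) let $T=\max\{-b,\min\{\psi,b\}\}$. Let $\eta=1$ on $Q(x_0,R)$ and $\eta=0$ in $\Omega_+\setminus Q(x_0,2R)$, with $0\leq\eta\leq1$ and $|\nabla\eta|\lesssim1/R$. Multiplying $\Delta\psi=\omega$ by $\eta T$ we get
\[
\int_{\Omega_+}\eta\,\nabla T\cdot\nabla\psi\leq b\int_{\Omega_+}(\eta|\omega|+|\nabla\eta||\bu|)+b\int_\Gamma\eta|\bu|\,dx\lesssim bR~.
\]
Since $\nabla T\cdot\nabla\psi=|\bu|^2\,\mathbf 1_{\{|\psi|\leq b\}}$ almost everywhere, this proves (\ref{low}).
\end{proof}

We call a number $t$ \emph{regular} for a smooth function on $\HH$ if it is a regular value both of the function and of its restriction to $\Gamma$. By Sard's theorem almost every $t$ is regular.

\begin{lemma}\label{lem:arcs}
Let $t\neq0$ be regular for $\omega$. Then each component of $\{\omega=t\}\cap\Omega_+$ is a simple compact arc that meets $\Gamma$ exactly in its two endpoints.
\end{lemma}

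\begin{proof}
By (\ref{omega34}) the set is a compact one-dimensional manifold, whose boundary is its intersection with $\Gamma$. It contains no closed curve, since by the maximum principle $\omega$ would be constant inside such a curve.
\end{proof}

\section{Decay of solutions}\label{sec:decay}

The proof has four steps. The first one gives one-sided bounds on $\Phi$ and $\gamma$, and shows that $\Phi$ is small in the mean along $\Gamma$.

\begin{proposition}\label{prop:bernoulli}
For all $x_0\in\R$ and $R\geq1$,
\begin{equation}
\int_{I(x_0,R)}|\Phi|\,dx\lesssim R^{3/4}~.\label{wall}
\end{equation}
Moreover there is a constant $K$ such that, in $\Omega_+$,
\begin{equation}
\Phi\leq Ky^{-1/4}~,\qquad\gamma\leq Ky^{-1/4}~.\label{onesided}
\end{equation}
\end{proposition}

\begin{proof}
See Section~\ref{sec:levelPhi}.
\end{proof}

The second step propagates the smallness from $\Gamma$ into the half-plane.

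\begin{proposition}\label{prop:mean}
For all $x_0\in\R$ and $R\geq1$,
\[
\int_{Q(x_0,R)}\left(|\bu|^2+|\Phi|+\frac{\psi^2}{R^2}\right)\lesssim R^{7/4}~.
\]
\end{proposition}

\begin{proof}
See Section~\ref{sec:boundsmean}.
\end{proof}

A bound in the mean still allows the velocity to concentrate in small discs. The last two steps limit this concentration. One of them applies where $|\psi|$ is large, and is an estimate of Prandtl-Batchelor type. The other applies where $|\psi|$ takes small values.

\begin{proposition}\label{prop:eddy}
Let $b\geq b_0$, and let $\mathcal C$ be a connected component of $\{|\psi|>2b\}$. Then $\osc_{\mathcal C}\omega\lesssim b^{-3/2}$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:levelomega}.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $0<k<1/2$, $z_0=(x_0,d)$ and $1\leq d^{3/4}\leq\ell\leq d/4$. Assume that for every $r\in(\ell,d/4)$ the circle $\partial D(z_0,r)$ contains a point where $|\psi|\leq2d^{3/4}$. Then, with a constant that also depends on $k$,
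\[
\frac1{\ell^2}\int_{D(z_0,\ell)}|\bu|^2\lesssim d^{-1/4}\left(\frac d\ell\right)^{2-2k}~.
\]
\end{proposition}

\begin{proof}
See Section~\ref{sec:boundsdisc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat admissible solutions.

\begin{theorem}[Decay]\label{thm:decay}
Let $(\bu,p)$ be admissible and let $0<\delta<1/192$. Then, in $\Omega_+$,
\[
|\bu|\lesssim y^{-\delta}~,\qquad|\omega|\lesssim y^{-49/64}~,
\]
with a constant that may depend on $\delta$. Moreover $\int_{Q(x_0,R)}(|\bu|^2+|p|)\lesssim R^{7/4}$ for all $x_0\in\R$ and $R\geq1$.
\end{theorem}

\begin{proof}
The last statement follows from Proposition~\ref{prop:mean}. Since $\bu$ and $\omega$ are bounded, it remains to consider points $z_0=(x_0,d)$ with $d$ large. Note that $D(z_0,d/2)\subset Q(x_0,2d)$.

By Proposition~\ref{prop:mean} and Chebyshev's inequality, there is a set of radii $r\in(d/4,d/2)$, of measure at least $d/8$, for which
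\[
\oint_{\partial D(z_0,r)}|\bu|^2\lesssim d^{3/4}~,\qquad\oint_{\partial D(z_0,r)}|\nabla\bu|^2\lesssim d^{-1}~.
\]
On these circles
\[
\max|\bu|^2\leq\frac1{2\pi r}\oint|\bu|^2+2\oint|\bu||\nabla\bu|\lesssim d^{-1/8}~.
\]
Lemma~\ref{lem:vort}, with $V$ a multiple of $d^{-1/16}$, gives $|\omega(z_0)|\lesssim d^{-3/4-1/64}$. This is the bound on the vorticity.

For the velocity we set $b=d^{3/4}$ and $\ell_0=d^{73/96}$. As $d$ is large, $b\geq b_0$ and $b\leq\ell_0\leq d/4$. Let
\[
\mathcal R=\{r\in[\ell_0,d/4] : |\psi|>2b\text{ on }\partial D(z_0,r)\}~,\qquad\ell=\sup(\mathcal R\cup\{\ell_0\})~.
\]
Proposition~\ref{prop:disc} applies with this $\ell$. Since $d/\ell\leq d^{23/96}$, the mean value $\bar\bu$ of $\bu$ over $D(z_0,\ell)$ satisfies
\[
|\bar\bu|\lesssim d^{-\frac18+\frac{23}{96}(1-k)}~.
\]
The exponent tends to $-1/192$ as $k\to1/2$, so that $|\bar\bu|\lesssim d^{-\delta}$ for a suitable $k$.

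Let $m(r)$ be the mean value of $\bu$ over $\partial D(z_0,r)$. We have
\[
m'(r)=\frac1{2\pi r}\int_{D(z_0,r)}\Delta\bu=\frac1{2\pi r}\int_{D(z_0,r)}\nabla^\perp(\omega-\omega(z_0))~,
\]
and therefore $|m'(r)|\leq\osc_{D(z_0,r)}\omega$ by the divergence theorem. It follows that
\[
|\bu(z_0)-\bar\bu|\leq\ell\osc_{D(z_0,\ell)}\omega~.
\]
If $\mathcal R$ is empty, then $\ell=\ell_0$, and the right-hand side is $\lesssim d^{73/96-49/64}=d^{-1/192}$. Otherwise, each circle with radius $r\in\mathcal R$ lies in one component of $\{|\psi|>2b\}$. By Proposition~\ref{prop:eddy} and the maximum principle, $\osc_{D(z_0,r)}\omega\lesssim b^{-3/2}=d^{-9/8}$. Letting $r$ tend to $\ell$ in $\mathcal R$, we see that the right-hand side is $\lesssim d^{-1/8}$. In both cases $|\bu(z_0)|\lesssim d^{-\delta}$.
\end{proof}

Now let $(\bu,p)$ be as in Theorem~\ref{thm:main}, and let $h=\rho+1$. The stream function equals a constant $c_\pm$ on each half of the wall. By the Poincar\'e inequality on vertical segments, $\bu\in H^1$ and $\psi-c_\pm\in H^2$ in the half-strips $\{\pm x>h,\ 0<y<h+3\}$. In particular $\psi$ is bounded there. Hence the translate $\bu(x,y+h)$ is admissible. Proposition~\ref{prop:limit} and Theorem~\ref{thm:decay}, with $\delta=1/200$, give all the assertions in the region $y\geq h+1$.

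In the remaining strip $\bu$ is square integrable. By Lemma~\ref{lem:local}, $\bu$ and $\nabla\bu$ are bounded there for $|z|\geq2\rho$, and tend to zero as $|x|\to\infty$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:force} only the existence remains to be shown, and it is classical \cite{Leray,Galdi}. By the energy identity and Hardy's inequality, the solutions with zero boundary values in $\HH\cap D(0,n)$ satisfy $\|\nabla\bu_n\|_{L^2}\leq2\|y\bF\|_{L^2}$. A subsequence converges locally to a solution in $\HH$ with finite Dirichlet integral.

\section{Level curves}\label{sec:level}

\subsection{Level curves of the Bernoulli function}\label{sec:levelPhi}

The idea is that a long level curve of $\Phi$ that starts on $\Gamma$ has two options. It can stay where $|\psi|$ is small, and there $\nabla\Phi$ is controlled by (\ref{low}). Or it can cross many streamlines, which is controlled by (\ref{transport}) and (\ref{high}). Either option is possible only for a small set of levels.

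\begin{lemma}\label{lem:arches}
Let $x_0\in\R$, $R\geq b_0^2$ and $b=R^{1/2}$. Then (\ref{wall}) holds. Moreover, let $P\subset\Omega_+$ be a connected set of diameter at least $R$ that contains $(x_0,1)$, and let $t_0>0$. If $\Phi>t_0$ on $P\cap\{|\psi|\leq2b\}$, then $t_0\lesssim R^{-1/4}$.
\end{lemma}

\begin{proof}
Let $I=I(x_0,R)$ and $Q=Q(x_0,2R)$. For $t$ regular for $\Phi$, we define
\begin{align*}
\lambda(t)&=\text{length of }\{\Phi=t\}\cap Q\cap\{|\psi|\leq2b\}~,\\
\kappa(t)&=\int_{\{\Phi=t\}\cap Q\cap\{b\leq|\psi|\leq2b\}}\left|\frac{d\psi}{ds}\right|ds~,
\end{align*}
where $s$ is the arclength. Summing (\ref{strip}) over dyadic strips gives $\int_Q|\nabla\omega|\lesssim R^{1/2}\log R$. Hence, by the coarea formula, (\ref{gradPhi}) and (\ref{low}),
\[
\int_\R\lambda\,dt\leq\int_{Q\cap\{|\psi|\leq2b\}}(|\omega||\bu|+|\nabla\omega|)\lesssim(bR)^{1/2}+R^{1/2}\log R\lesssim R^{3/4}~.
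\]
On a level curve $|d\psi/ds|=|\bu\cdot\nabla\Phi|/|\nabla\Phi|$. Hence, by the coarea formula, (\ref{transport}), (\ref{high}) and (\ref{low}),
\[
\int_\R\kappa\,dt\leq\int_{Q\cap\{b\leq|\psi|\leq2b\}}|\bu||\nabla\omega|\lesssim(bR)^{1/2}\,b^{-1}=R^{1/4}~.
\]
Let $\mathcal E$ be the set of all $t$ that are not regular, or satisfy $\lambda(t)\geq R/4$ or $\kappa(t)\geq b$. By the two preceding bounds,
\begin{equation}
|\mathcal E|\lesssim R^{-1/4}~.\label{exceptional}
\end{equation}

Let $t\notin\mathcal E$. From a point of $I$ where $\Phi=t$, we follow the level curve into $y>1$. Until it returns to $\Gamma$ or reaches the length $R/4$, it stays in $Q$. It starts where $|\psi|<b$, and so it cannot reach $|\psi|=2b$ on this portion, because $\kappa(t)<b$. Since $\lambda(t)<R/4$, it must return to $\Gamma$ before reaching the length $R/4$. We call the resulting arc an \emph{arch}, and the closed segment between its endpoints its \emph{base}. Distinct arches are disjoint, so the union of the bases has measure at most $\lambda(t)$.

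Consider two points of $I$ that lie in no base. The zeros of $\Phi-t$ between them are simple. Each of them is the endpoint of an arch whose other endpoint also lies between the two points. Their number is therefore even. Thus $\Phi-t$ has a fixed sign on the complement of the bases in $I$, and this complement has more than half the measure of $I$.

Let $c(R)$ be a median of $\Phi$ on $I$. The sign just found is negative if $t>c(R)$ and positive if $t<c(R)$. In the first case $|I\cap\{\Phi>t\}|\leq\lambda(t)$, and in the second $|I\cap\{\Phi<t\}|\leq\lambda(t)$. Integrating in $t$, we obtain
\[
\int_I|\Phi-c(R)|\,dx\leq\int_\R\lambda\,dt+2R\,|\mathcal E|\lesssim R^{3/4}~.
\]
Comparing this with the same bound for $2R$ gives $|c(R)-c(2R)|\lesssim R^{-1/4}$. By Proposition~\ref{prop:limit}, $c(2^jR)\to0$ as $j\to\infty$. Hence $|c(R)|\lesssim R^{-1/4}$, and (\ref{wall}) follows.

Finally, suppose that there is $t\in(c(R),t_0)$ with $t\notin\mathcal E$. Since $\Phi(x_0,1)>t$, the point $(x_0,1)$ lies in the base of an arch. On this arch $\Phi=t$ and $|\psi|<2b$, so $P$ does not meet it. Being connected, $P$ then lies in the closed region bounded by the arch and its base. This region has diameter less than $R/4$, a contradiction. Therefore $(c(R),t_0)\subset\mathcal E$, and $t_0\leq c(R)+|\mathcal E|\lesssim R^{-1/4}$.
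\end{proof}

We now prove Proposition~\ref{prop:bernoulli}. For bounded $R$, (\ref{wall}) follows from the boundedness of $\Phi$. Similarly, $\Phi$ and $\gamma$ are bounded in every strip $1\leq y\leq Y$. So it remains to prove (\ref{onesided}) at points $z=(x,d)$ with $d\geq2b_0^2$. We set $R=d/2$ and $b=R^{1/2}$.

Whenever $z_1\in\Omega_+$ and $0<t_0<\Phi(z_1)$, we denote by $P(z_1)$ the component of $\{\Phi>t_0\}\cap\Omega_+$ that contains $z_1$. It is bounded by Proposition~\ref{prop:limit}, and hence meets $\Gamma$ by the maximum principle.

Take first $z_1=z$. The set $P(z)$ has diameter at least $d-1\geq R$. Lemma~\ref{lem:arches}, applied at a point of $P(z)\cap\Gamma$, gives $t_0\lesssim d^{-1/4}$. This proves the bound on $\Phi$.

We turn to $\gamma$. If $\omega(z)=0$ there is nothing more to prove. The function $\omega$ is real analytic and tends to zero at infinity, so it is not locally constant at any point where it is nonzero. By Sard's theorem and continuity, we may therefore assume that $\omega(z)$ is a nonzero regular value. By (\ref{omega34}),
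\begin{equation}
3b\,|\omega(z)|\lesssim d^{-1/4}~.\label{bomega}
\end{equation}
If $|\psi(z)|\leq3b$, the bound on $\gamma$ follows from (\ref{bomega}) and the bound on $\Phi$. Otherwise we follow the level curve of $\omega$ through $z$ in the direction of $\nabla^\perp\omega$. By Lemma~\ref{lem:arcs} it leads to $\Gamma$, where $|\psi|<b$. Let $z_1$ be its first point with $|\psi|=3b$, and let $\Lambda$ be the portion from $z$ to $z_1$. By (\ref{amick}),
\[
\gamma(z)\leq\gamma(z_1)\leq\Phi(z_1)+3b\,|\omega(z)|~.
\]
If $\Phi(z_1)\leq0$ we are done. If not, let $0<t_0<\Phi(z_1)$ and $P=\Lambda\cup P(z_1)$. This set is connected and joins $z$ to $\Gamma$. Since $|\psi|\geq3b$ on $\Lambda$, we have $\Phi>t_0$ on $P\cap\{|\psi|\leq2b\}$. Lemma~\ref{lem:arches} gives $t_0\lesssim d^{-1/4}$, and hence $\Phi(z_1)\lesssim d^{-1/4}$. Together with (\ref{bomega}), this completes the proof of Proposition~\ref{prop:bernoulli}.

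\subsection{Level curves of the vorticity}\label{sec:levelomega}

We prove Proposition~\ref{prop:eddy}. We assume that $\psi>2b$ on $\mathcal C$; in the other case one replaces $\chi(\psi)$ by $\chi(-\psi)$ below. The set $\mathcal C$ is open and lies in $y>1$. Let $6\sigma>0$ be the length of the interval $\omega(\mathcal C)$. This interval contains two regular values $t_1<t_2$ such that $t_2-t_1\geq\sigma$ and $|t|\geq\sigma$ for all $t\in[t_1,t_2]$.

There is a simple polygonal path in $\mathcal C$ from a point where $\omega=t_1$ to a point where $\omega=t_2$, with $t_1<\omega<t_2$ in between. From its endpoints we follow the level curves of $\omega$ to $\Gamma$, which is possible by Lemma~\ref{lem:arcs}. We close the curve by a segment of $\Gamma$. This gives a piecewise smooth Jordan curve, and we call its interior $U$.

Choose $f\in C_c^\infty(t_1,t_2)$ and $\chi\in C_c^\infty(b,2b)$, with values in $[0,1]$, such that
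\[
\int f\geq\frac\sigma2~,\qquad\int\chi\geq\frac b2~,\qquad|f'|\lesssim\frac1\sigma~,\qquad|\chi'|\lesssim\frac1b~.
\]
The function $\varphi=f(\omega)\chi(\psi)$ vanishes near $\partial U$. Let $\Theta(t)=\int_{-\infty}^t\chi$. Since $\bu\cdot\nabla\omega$ is the Jacobian of $(\psi,\omega)$, Green's formula gives
\[
\left|\int_U\varphi\,\bu\cdot\nabla\omega\right|=\left|\oint_{\partial U}\Theta(\psi)f(\omega)\,d\omega\right|=\int\chi\cdot\int f\geq\frac{\sigma b}4~.
\]
Here we used that $f(\omega)=0$ on the two level curves, that $\Theta(\psi)=0$ on $\Gamma$, and that $\Theta(\psi)=\int\chi$ on the polygonal path.

On the other hand, by (\ref{vort}) the same integral equals $-\int_U\nabla\varphi\cdot\nabla\omega$. On the support of $\varphi$ we have $|\psi|\geq b$ and $|\omega|\geq\sigma$. Since $\omega\in L^2$, this support has area $\lesssim\sigma^{-2}$. By (\ref{high}) and the boundedness of $\bu$,
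\[
\sigma b\lesssim\frac1\sigma\int_{\{|\psi|\geq b\}}|\nabla\omega|^2+\frac1b\int_{\operatorname{supp}\varphi}|\bu||\nabla\omega|\lesssim\frac1{\sigma b^2}~.
\]
Hence $\sigma\lesssim b^{-3/2}$, which proves Proposition~\ref{prop:eddy}.

\section{Bounds on $\bu$}\label{sec:bounds}

Both remaining propositions follow from Lemma~\ref{lem:identities}, with different weights. Let $G=Ky^{-1/4}-\Phi$. The two inequalities (\ref{onesided}) say that
\begin{equation}
G\geq0~,\qquad\psi\omega\geq-G\qquad\text{in }\Omega_+~.\label{signs}
\end{equation}

\subsection{Bounds on large rectangles}\label{sec:boundsmean}

We prove Proposition~\ref{prop:mean}. We choose
\[
z_*=(x_0,1-R)~,\qquad w=(R/r)^6~,
\]
so that $r\geq R$ in $\Omega_+$. Since $\bu$, $\Phi$, $\omega$ are bounded and $|\psi|\lesssim y$, Lemma~\ref{lem:identities} extends to this weight by truncation. With all integrals taken over $\Omega_+$, we set
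\begin{gather*}
A=\int w\psi_r^2~,\qquad B=\int w\psi_\tau^2~,\qquad g=\int wG~,\\
H=\int\frac{w\psi^2}{r^2}~,\qquad J=\int\frac{w\psi\psi_r}r~.
\end{gather*}
On $\Gamma$ the functions $\bu$ and $\omega$ are square integrable, $\psi$ is bounded, and $rw=R(R/r)^5$. Summing (\ref{wall}) over the intervals $I(x_0,2^jR)$, we find
\[
|\beta_1|\lesssim R\,(1+R^{3/4}+R^{1/2})\lesssim R^{7/4}~,\qquad|\beta_2|\lesssim R^{1/2}~.
\]
We also have $\int wy^{-1/4}\lesssim R^{7/4}$. Since $rw'=-6w$, the identity (\ref{poho}) becomes
\[
B=A+\tfrac43\,g+O(R^{7/4})~.
\]
By (\ref{signs}), the identity (\ref{energy}) gives $A+B-g\leq6J+O(R^{7/4})$. Together these yield
\[
2(A-3J)+\tfrac13\,g\lesssim R^{7/4}~.
\]
An integration by parts shows that $J=3H+O(1)$. The error is the boundary term, which is bounded by $\int_\Gamma w\psi^2/r\,dx$. Therefore
\[
\int w\left(\psi_r-\frac{3\psi}r\right)^2=A-6J+9H=A-3J+O(1)~,
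\]
and we arrive at the key inequality
\begin{equation}
\int_{\Omega_+}w\left(\psi_r-\frac{3\psi}r\right)^2+\int_{\Omega_+}wG\lesssim R^{7/4}~.\label{key}
\end{equation}
Both integrands are nonnegative.

Let $Q=Q(x_0,2R)$. It is contained in $\Omega_+\cap\{r\leq4R\}$, where $w\geq4^{-6}$. Hence
\[
\int_Q(G+|\Phi|)\lesssim R^{7/4}~.
\]
The ray from $z_*$ through a point of $Q$ enters $\Omega_+$ at a radius $r_0\in[R,4R]$, at a point where $|\psi|\leq b_0$. Integrating $\partial_r(r^{-3}\psi)=r^{-3}(\psi_r-3\psi/r)$ along this ray, we get at the given point
\[
\psi^2\lesssim1+R\int_{r_0}^{4R}\left(\psi_r-\frac{3\psi}r\right)^2dr~.
\]
Integration over $Q$ in polar coordinates and (\ref{key}) give $\int_Q\psi^2\lesssim R^{2+7/4}$.

Finally, let $\eta$ be the cutoff function used in the proof of (\ref{low}). We multiply $\Delta\psi=\omega$ by $\eta^2\psi$, and use (\ref{signs}) and Young's inequality. This gives
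\[
\frac12\int_Q\eta^2|\bu|^2\leq\int_Q\eta^2G+2\int_Q\psi^2|\nabla\eta|^2+\int_\Gamma\eta^2|\psi||\bu|\,dx\lesssim R^{7/4}~,
\]
which completes the proof of Proposition~\ref{prop:mean}.

\subsection{Bounds on small discs}\label{sec:boundsdisc}

We prove Proposition~\ref{prop:disc}. This time we choose
\[
z_*=z_0~,\qquad w=\max\{r,\ell\}^{-2k}\,\zeta(r/d)~,
\]
where $\zeta\geq0$ is smooth, equal to $1$ on $[0,1/4]$, and equal to $0$ on $[1/2,\infty)$. Then $\beta_1=\beta_2=0$. We define $A$, $B$, $g$, $H$, $J$ by the same formulas as in Section~\ref{sec:boundsmean}, but with the integrals taken over the annulus $\ell<r<d/4$. We also set
\[
E_0=\ell^{-2k}\int_{D(z_0,\ell)}|\bu|^2~,\qquad g_0=\ell^{-2k}\int_{D(z_0,\ell)}G~,\qquad\mu=d^{7/4-2k}~.
\]
For $d/4<r<d/2$ we have $w+r|w'|\lesssim d^{-2k}$. By Proposition~\ref{prop:mean}, the integral of $d^{-2k}(|\bu|^2+|\Phi|+G+\psi^2/d^2)$ over this region is $O(\mu)$. Moreover $\int wy^{-1/4}\lesssim\mu$. Hence (\ref{poho}) gives
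\[
k(A-B)=(2-2k)\,g+2g_0+O(\mu)~.
\]
Since $k<1/2$ and $g,g_0\geq0$, it follows that $A\geq B+g+g_0-O(\mu)$. From (\ref{energy}) and (\ref{signs}) we get
\[
A+B+E_0-g-g_0\leq2kJ+O(\mu)~.
\]
An integration by parts in $r$ gives
\[
J=kH+\frac12\left[r^{-2k}\int_0^{2\pi}\psi^2\,d\theta\right]_{r=\ell}^{r=d/4}\leq kH+O(\mu)~.
\]
Here the term at $r=\ell$ is nonpositive, and the term at $r=d/4$ is bounded by the trace inequality and Proposition~\ref{prop:mean}. Combining the last three inequalities, we obtain
\begin{equation}
2B+E_0\leq2k^2H+O(\mu)~.\label{small}
\end{equation}

If a function $f$ on a circle of radius $r$ vanishes at some point, then $\oint f^2\leq4r^2\oint f_\tau^2$ by Wirtinger's inequality. For $\ell<r<d/4$ we apply this to $\psi$ minus its value at a point where $|\psi|\leq2d^{3/4}$. Since $4<k^{-2}$, Young's inequality gives
\[
\oint\psi^2\leq k^{-2}r^2\oint\psi_\tau^2+C_k\,d^{3/2}r~.
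\]
Multiplying by $r^{-2k-2}$ and integrating in $r$, we find $k^2H\leq B+O(d^{3/2}\ell^{-2k})$. Inserted into (\ref{small}), this gives $E_0\lesssim\mu+d^{3/2}\ell^{-2k}$, that is,
\[
\frac1{\ell^2}\int_{D(z_0,\ell)}|\bu|^2\lesssim d^{-1/4}\left(\frac d\ell\right)^{2-2k}+\frac{d^{3/2}}{\ell^2}~.
\]
Since $\ell\geq d^{3/4}$, the last term is at most $d^{-1/4}(d/\ell)$, which is smaller than the first term. This proves Proposition~\ref{prop:disc}.

\appendix

\section{Convergence at infinity}

We prove Proposition~\ref{prop:limit}. The argument follows the lines of \cite{GW}, and a statement of the same kind for flows with zero trace is \cite[Lemma 2.2]{SZ}. We use two known results. The first follows by bootstrap from the local estimates for the Stokes system \cite[Sections IV.4 and IV.5]{Galdi}.

\begin{lemma}\label{lem:local}
Let $D$ be a disc, or a half-disc on whose flat side $\bu=0$, and let $D'$ be the concentric disc or half-disc of half the radius. If $(\bu,p)$ solves (\ref{ns}), (\ref{div}) in $D$ and $\|\bu\|_{H^1(D)}\leq M$, then $\|\bu\|_{C^1(D')}\leq C\|\bu\|_{H^1(D)}$. The constant $C$ depends only on $M$ and on the radius.
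\end{lemma}

The second is Wente's lemma \cite{Wente}, in the form given in \cite{CLMS}.

\begin{lemma}\label{lem:wente}
If $\nabla f_1,\nabla f_2\in L^2(\R^2)$, then the equation $\Delta q=\partial_xf_1\partial_yf_2-\partial_yf_1\partial_xf_2$ has a continuous solution on $\R^2$ that tends to zero at infinity.
\end{lemma}

Let $(\bu,p)$ be admissible. By Hardy's inequality $\int_{\{y>1/4\}}|\bu|^2/y^2<\infty$. By Lemma~\ref{lem:local}, $\bu(x,1/2)\to0$ as $|x|\to\infty$.

We begin with the pressure. It satisfies $\Delta p=2(\partial_xu\,\partial_yv-\partial_yu\,\partial_xv)$. We extend $u$ and $v$ evenly to $\R^2$ and apply Lemma~\ref{lem:wente}. This gives a continuous function $q$, tending to zero at infinity, such that $p-q$ is harmonic in $\HH$. Fix a smooth radial function $\vartheta$, of integral one and supported in $D(0,1/2)$, and set
\[
\bar p(z)=\int p(z+y\xi)\,\vartheta(\xi)\,d\xi~.
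\]
Define $\bar q$ in the same way. By the mean value property $p-\bar p=q-\bar q$, and this tends to zero at infinity.

The derivatives of $\bar p$ are averages of $\nabla p=\nabla^\perp\omega-\nabla\cdot(\bu\otimes\bu)$ against smooth kernels at scale $y$. Integrating by parts, we get
\[
|\nabla\bar p(z)|\lesssim\frac1{y^3}\int_{D(z,y/2)}(|\bu|^2+|\omega|)~.
\]
Let $\Sigma(z)$ be the union of the discs $D((x,s),s/2)$ with $s\geq y$. For $y\geq1/2$ it follows that
\[
\int_y^\infty|\partial_y\bar p(x,s)|\,ds\lesssim\int_{\Sigma(z)}\frac{|\bu(z')|^2}{y'^2}\,dz'+\frac1y\|\omega\|_{L^2(\Sigma(z))}~.
\]
Hence $\bar p(x,y)$ has a limit as $y\to\infty$. This limit does not depend on $x$, because $|\partial_x\bar p|\lesssim1/y$, and we normalize it to be zero. As $|z|\to\infty$ the set $\Sigma(z)$ leaves every compact set, so the right-hand side tends to zero. Thus $\bar p\to0$ and $p\to0$, uniformly in $y\geq1/2$.

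Since $\nabla\bu\in L^2$, there are radii $r_n\to\infty$ such that $r_n\int_{S_n}|\nabla\bu|^2\to0$, where $S_n=\{|z|=r_n,\ y\geq1/2\}$. The oscillation of $\bu$ on $S_n$ then tends to zero, and so do its values at the endpoints. Therefore $\Phi\to0$ uniformly on the arcs $S_n$, as well as along the line $y=1/2$. The maximum principle in the regions between consecutive arcs gives $\limsup_{|z|\to\infty}\Phi\leq0$. Since $0\leq|\bu|^2=2(\Phi-p)$, both $\bu$ and $\Phi$ tend to zero. This proves Proposition~\ref{prop:limit}.

\end{document}
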